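# THE EXACT GROWTH RATE OF THE NUMBER OF SUPPORT POINTS OF MAXIMIN AND BAYESIAN OPTIMAL DESIGNS

Claude

*Autonomous unpublished manuscript*

Braess and Dette proved that maximin and Bayesian $D$-optimal designs acquire arbitrarily many support points as the range of a nonlinear parameter grows. We determine the rate of growth, including its constant, for one-parameter models whose standardized information is a Pólya frequency function with a Fourier transform of modulus $e^{-(a+o(1))|\nu|}$. The exponential, logistic and Michaelis–Menten models are of this type. If the parameter interval has length $B$ in the natural scale, the standardized maximin design has $(1+o(1))B^2/(8a^2)$ support points. The Bayesian design for the uniform prior has $(1+o(1))B^2/(16a^2)$ support points, asymptotically half as many. In both cases the support points have a triangular limiting distribution.

## 1. Optimal designs under parameter uncertainty

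Suppose that independent responses are observed at points $x$ of a design space $\mathcal X$, and that their distribution depends on an unknown real parameter $\beta$. Let $I(x,\beta)$ be the Fisher information of one observation. A design is a probability measure $\xi$ on $\mathcal X$, with information $M(\xi,\beta)=\int I(x,\beta)\,d\xi(x)$. In a nonlinear model the design $\xi[\beta]$ that maximizes this quantity depends on $\beta$.

If $\beta$ is only known to lie in an interval $\mathcal B$, one may use a *standardized maximin $D$-optimal design* [3], which maximizes

$$\Phi(\xi)=\min_{\beta\in\mathcal B}\frac{M(\xi,\beta)}{M(\xi[\beta],\beta)}.\tag{1.1}$$

Given a prior $\Pi$, one may instead use a *Bayesian $D$-optimal design* [2], which maximizes

$$\Psi(\xi)=\int_{\mathcal B}\log M(\xi,\beta)\,\Pi(d\beta).\tag{1.2}$$

Braess and Dette [1] proved, also for models with several parameters, that the number $N$ of support points of these designs tends to infinity with the length $B$ of $\mathcal B$, measured in a suitable scale. Their hypothesis concerns the loss of efficiency under misspecification. If the efficiency decays like the power $-q$ of the error, with $q>1$, their argument gives $N\ge \mathrm{const}\cdot B^{1-1/q}$ for the maximin design in a one-parameter model. It gives no upper bound. They also observed that maximin designs tend to have more points than Bayesian designs. Earlier, Karlin [6] had studied the same maximin problem as a game with a bell-shaped kernel, and had shown that the optimal strategies have finite supports of unbounded size.

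Rates are known in related problems. Dytso, Yagli, Poor and Shamai [4] and Polyanskiy and Wu [9] obtained upper bounds for capacity-achieving inputs and for mixture estimators by counting zeros of analytic functions. For the Gaussian channel with amplitude constraint $A$, Firdaus, Barletta and Dytso [5] proved a lower bound of order $A^{4/3}$ by a commutator estimate and local deconvolution. Li [8] found the exact constant for that channel by following a phase shift along the heat flow; see also the independent work cited there. These ideas have counterparts in our proof. The results of [5] and [8], however, concern a different criterion and rely on the Gaussian kernel, which does not belong to the class treated here.

In this paper we obtain the exact asymptotics of $N$ for both criteria. The class of models is defined in Section 2 and contains the one-parameter exponential and logistic models of [1]. Section 3 treats maximin designs and Section 4 Bayesian designs. Section 5 states what remains open, and the proofs are given in the Appendix.

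## 2. Preliminaries

Write $\hat K(\nu)=\int e^{-i\nu s}K(s)\,ds$. We consider probability densities $K$ for which

$$E(\nu):=\frac1{\hat K(\nu)}=e^{ir_0\nu}\prod_{j\ge1}\Big(1+\frac{i\nu}{r_j}\Big)e^{-i\nu/r_j},\tag{2.1}$$

where the $r_j$ are real and $\sum_{j\ge1} r_j^{-2}<\infty$. These are Schoenberg's *Pólya frequency functions* without a Gaussian factor. We use two classical facts about them; see [7, 10].

- The density $K$ is log-concave.
- Convolution with $K$ is *variation diminishing*. If $\sigma$ is a signed measure with $\sup_t|\sigma|([t,t+1])<\infty$, then $K*\sigma$ has no more sign changes than $\sigma$.

**DEFINITION 2.1.** Let $0<a<\infty$. A model is *bell-shaped of width $a$* if the parameter and the design variable can be transformed to variables $t$ and $x$ such that the following conditions hold.

(i) The parameter interval becomes $[0,B]$, and the design space becomes a subset of $[-\infty,\infty]$ that contains $[0,B]$.

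(ii) The standardized information $I/\max_x I$ equals $K(t-x)/K(0)$, where $K$ does not depend on $B$, has its maximum at $0$ and satisfies (2.1).

(iii) We have $\nu^{-1}\log|E(\nu)|\to a$ as $\nu\to+\infty$.

For such a model, (1.1) is proportional to $\min_{0\le t\le B}K*\xi(t)$. If $\Pi$ is uniform in $t$, then (1.2) equals $B^{-1}\int_0^B\log K*\xi(t)\,dt$ up to an additive constant. Optimal designs exist, and we shall see that they have finite support in $[0,B]$.

## 3. Standardized maximin $D$-optimal designs

Our main result sharpens Theorem 3.1 of [1] to an asymptotic formula for bell-shaped models.

**THEOREM 3.1.** *In a bell-shaped model of width $a$, the number of support points of a standardized maximin $D$-optimal design satisfies*

$$N_{\rm mm}(B)=(1+o(1))\,\frac{B^2}{8a^2}\qquad(B\to\infty).$$

*Moreover, for fixed $0\le u<v\le1$, the number of support points in $[uB,vB]$ is*

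$$(1+o(1))\,\frac{B^2}{2a^2}\int_u^v\min(s,1-s)\,ds.\tag{3.1}$$

The idea of the proof is as follows. At a large distance $d$ from the endpoints, the rescaled optimal design imitates Lebesgue measure up to some high frequency. At that frequency, convolution with $K$ acts like a complex translation whose imaginary part has modulus $a$. The optimality conditions require the local size of the residuals to change sign under this translation. The residuals therefore decay at least like $e^{-\pi d/a}$, and the gaps in the support are at most about $2a^2/d$. A faster decay is excluded by counting sign changes against explicit measures with slowly varying spacing. Jensen's inequality for the zeros of the residual then gives the matching upper bound.

**EXAMPLE 3.2.** Consider normal homoscedastic errors with mean $e^{-\beta x}$, where $x\in[0,1]$ and $\beta\in[1,\beta_{\max}]$. This is Example 3.2 of [1]. The standardized information is $(\beta x)^2e^{2-2\beta x}$. In the variables $\log\beta$ and $-\log x$ we obtain

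$$K(s)=4\exp(2s-2e^s),\qquad \hat K(\nu)=2^{i\nu}\Gamma(2-i\nu).$$

The product formula for the gamma function gives (2.1), and Stirling's formula gives $a=\pi/2$. Hence

$$N_{\rm mm}\sim\frac{(\log\beta_{\max})^2}{2\pi^2}.$$

**EXAMPLE 3.3.** Consider binary responses with success probability $(1+e^{x-\beta})^{-1}$, where $x\ge0$ and $\beta\in[0,B]$. Here $K(s)=e^s/(1+e^s)^2$ and $\hat K(\nu)=\pi\nu/\sinh\pi\nu$. Thus $a=\pi$ and $N_{\rm mm}\sim B^2/(8\pi^2)$.

**EXAMPLE 3.4.** Consider normal homoscedastic errors with mean $x^h/(x^h+\beta^h)$, where $x>0$ and $h>0$ is known. For $h=1$ this is the Michaelis–Menten model with known maximum. In logarithmic variables $K(s)$ is proportional to $\cosh^{-4}(hs/2)$, and $\hat K(\nu)=|\Gamma(2+i\nu/h)|^2$. Thus $a=\pi/h$ and

$$N_{\rm mm}\sim \frac{h^2\log^2(\beta_{\max}/\beta_{\min})}{8\pi^2}.$$

**REMARK 3.5.** The hypotheses of [1] alone do not determine a rate. They hold for both $K(s)=(1-|s|)_+$ and $K(s)=e^{-|s|}/2$. In the first case, with integer $B$, equal weights at $0,1,\dots,B$ make $K*\xi$ constant on $[0,B]$. In the second case the same is true of the measure proportional to $\delta_0+\delta_B+1_{[0,B]}\,dx$. By the symmetry of $K$, each of these measures is both optimal and least favorable. So $B+1$ points suffice in the first case. In the second case every optimal design must make $K*\xi$ constant on $[0,B]$, which no finitely supported design does.

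## 4. Bayesian $D$-optimal designs

For the criterion (1.2) the constant is halved.

**THEOREM 4.1.** *In a bell-shaped model of width $a$, let the prior be uniform on $[0,B]$. The number of support points of a Bayesian $D$-optimal design satisfies*

$$N_{\rm Bayes}(B)=(1+o(1))\,\frac{B^2}{16a^2}\qquad(B\to\infty).$$

*The number of support points in $[uB,vB]$ is asymptotically one half of (3.1). In particular, $N_{\rm mm}(B)/N_{\rm Bayes}(B)\to2$.*

**EXAMPLE 4.2.** In the logistic model with the uniform prior, $N_{\rm Bayes}\sim B^2/(16\pi^2)$. In the exponential model with prior density proportional to $1/\beta$, we have $N_{\rm Bayes}\sim(\log\beta_{\max})^2/(4\pi^2)$.

**REMARK 4.3.** The factor 2 has a simple origin. Under both criteria the sensitivity function approaches its bound at the rate $e^{-\pi d/a}$. For the maximin criterion it is one convolution of a discrete measure, the least favorable prior. For the Bayesian criterion it arises from the design through two convolutions, so that half the frequency gives the same accuracy.

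## 5. Conclusions

In bell-shaped models the number of support points grows quadratically in the length of the parameter interval. The constant depends on the model only through $a$, and the maximin design needs asymptotically twice as many points as the Bayesian design. This makes the comparison in [1] quantitative.

The theorems do not cover models with several parameters, such as Examples 3.3 and 3.4 of [1], or priors that are not uniform in the natural scale. We also obtain no error term, and the convergence appears to be slow. For $\beta_{\max}=200$ the leading term in Example 3.2 is about $1.4$, whereas Table 1 of [1] lists six points.

## APPENDIX: PROOFS

We prove the two theorems together, with $p=1$ for the maximin criterion and $p=2$ for the Bayesian criterion. Put

$$\lambda=\frac\pi a,\qquad\gamma=\frac{3\lambda}2,\qquad\kappa=\frac{\pi}{pa^2},\qquad d(t)=\min(t,B-t),\qquad\check K(s)=K(-s).$$

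The letters $C$ and $\delta$ denote positive constants that may change from line to line. They do not depend on $B$, $t$ or the optimal design, and limits as $d(t)\to\infty$ are uniform in the same sense. A function $h$ is identified with the measure $h(s)\,ds$, and

$$\|h\|_t=\int e^{-\gamma|s-t|}\,d|h|(s).$$

Note that $\|h\|_{t'}\le e^{\gamma|t-t'|}\|h\|_t$.

### A.1. Estimates for the kernel

On the real axis write $\log E=S+i\Theta$, with $S$ and $\Theta$ real. Both functions extend analytically to the right half-plane. Put $c=\Theta'$ and $\zeta=c-iS'$. On the real axis $S$ and $c$ are even. By (2.1),

$$S'(\nu)=\sum_j\frac{\nu}{r_j^2+\nu^2},\qquad S''(\nu)\pm ic'(\nu)=\sum_j\frac1{(r_j\pm i\nu)^2}.$$

Since $\nu S'(\nu)$ increases on $(0,\infty)$, Definition 2.1(iii) implies $S'\to a$ on this half-line. For $|\arg\nu|\le\pi/3$ we have $|r_j\pm i\nu|^2\ge\delta(r_j^2+|\nu|^2)$. Thus $S'$ is bounded in this sector, and with Vitali's theorem we obtain

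$$S'(\nu)\to a,\qquad |S''(\nu)|+|c'(\nu)|=O(1/|\nu|)\qquad(\nu\to\infty,\ |\arg\nu|\le\pi/4).\tag{A.1}$$

In particular, $c(\nu)=O(\log|\nu|)$. By Fourier inversion, $K$ is analytic for $|\operatorname{Im}z|<a$ and is $O((1+|z|)^{-2})$ in every narrower strip. Being analytic and log-concave, $K$ is positive on $\mathbb R$, has exponentially small tails and is strictly monotone on each side of $0$.

Fix $\varrho>0$. Choose a polynomial $P$ such that $\hat K_0(\nu)=(1-P(\nu)e^{-\nu^2})\hat K(\nu)$ has no pole for $|\operatorname{Im}\nu|\le\varrho$. Then $K_1=K-K_0$ is entire and is $O((1+|z|)^{-2})$ in every horizontal strip. For real $x$ and $|y|\le\varrho$, (A.1) gives

$$|E(x+iy)|\le Ce^{S(x)-c(x)y},\qquad|\hat K_0(x+iy)|\le Ce^{-S(x)+c(x)y}.$$

Hence, for real $\nu$ and $|\operatorname{Im}u|\le\varrho$,

$$|e^{-ic(\nu)u}E(\nu+u)|\le C|E(\nu)|e^{C|u|}.\tag{A.2}$$

The function $u\mapsto e^{i\zeta(\nu)u}\hat K(\nu+u)/\hat K(\nu)$ equals $\exp O(|u|^2/|\nu|)$ for $|u|\le|\nu|^{1/2}$. Let $Q_\nu$ be its Taylor polynomial of degree 9. The coefficients of $Q_\nu-1$ are $O(1/|\nu|)$. For real $\nu\to+\infty$ and $|\operatorname{Im}u|\le\varrho$,

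$$\hat K_0(\nu+u)=\hat K(\nu)e^{-i\zeta(\nu)u}\{Q_\nu(u)+O(\nu^{-5}e^{C_0|u|})\},\tag{A.3}$$

where $C_0=2\sup_{\mathbb R}|S'|+1$ does not depend on $\varrho$. For $|u|\le\nu^{1/2}$ this is Taylor's theorem. For larger $u$ it follows from the bound on $\hat K_0$, because powers of $\nu+|u|$ are absorbed by $e^{|u|}$.

Let $w(s)=e^{-s^2}$ and $w_z(s)=w(s-z)$, and define $Vh(z,\nu)=\int e^{-i\nu s}w_z(s)\,dh(s)$.

**LEMMA A.1.** *Let $\sigma$ be a real measure with $\sup_t\|\sigma\|_t\le C$, and let $f=K*\sigma$. For real $t$ and bounded complex $z$,*

$$|V\sigma(t+z-c(\nu),\nu)|\le C|E(\nu)|\,\|f\|_t\qquad(\nu\in\mathbb R),\tag{A.4}$$

*and, as $\nu\to+\infty$,*

$$Vf(t+z,\nu)=\hat K(\nu)\big\{V\sigma(t+z-\zeta(\nu),\nu)+O\big(\nu^{-1}\|\sigma\|_{t-c(\nu)}+|\hat K(\nu)|^2\big)\big\}.\tag{A.5}$$

*The same statements hold for a pair $\tau$, $g=\check K*\tau$, if the signs of $c$, of $\zeta$ and of the second argument of $V$ are reversed.*

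PROOF. Take $\varrho=\gamma$. Fourier inversion gives

$$V\sigma(z,\nu)=\int k(y-z)e^{-i\nu y}f(y)\,dy,\qquad k(s)=\frac1{2\pi}\int E(\nu+u)\hat w(u)e^{-ius}\,du.$$

Move the path of $u$ to $\operatorname{Im}u=\pm\gamma$ and apply (A.2). This yields $|k(s)|\le C|E(\nu)|e^{-\gamma|\operatorname{Re}s-c(\nu)|}$ for bounded $\operatorname{Im}s$, and hence (A.4).

Similarly, $V(K_0*\sigma)(z,\nu)=\int k_0(x-z)e^{-i\nu x}\,d\sigma(x)$, where $k_0$ is defined like $k$ with $\hat K_0$ in place of $E$. By (A.3),

$$k_0(s)=\hat K(\nu)\{w(s+\zeta(\nu))+O(\nu^{-1}e^{-\gamma|\operatorname{Re}s+c(\nu)|})\}.$$

The function $K_1*\sigma$ is bounded in every horizontal strip, so its contribution is $O(e^{-\ell\nu})$ for every $\ell$. This proves (A.5). The last assertion follows by reflection. $\square$

### A.2. The optimality conditions

Let $\xi^*$ be optimal. It is concentrated on $[0,B]$, since moving outside mass to the nearest endpoint would increase $K*\xi^*$ on $[0,B]$.

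For $p=1$, let $v=\min_{[0,B]}K*\xi^*$, and let $\Pi^*$ be a least favorable prior, which exists by the minimax theorem. Put $\xi=\xi^*/v$ and $\mu=\Pi^*/v$. For $p=2$, put $\xi=B\xi^*$ and $\mu=1_{[0,B]}/(K*\xi)$. In both cases define

$$\sigma=\xi-ds,\qquad\tau=ds-\mu,\qquad f=K*\sigma=K*\xi-1,\qquad g=\check K*\tau=1-\check K*\mu.$$

The saddle point property for $p=1$, and differentiation of the criterion for $p=2$, show that $g\ge0$ on $[0,B]$ and that $g=0$ on $X=\operatorname{supp}\xi$. The monotonicity of $K$ gives $g>0$ outside $[0,B]$. Thus $g=g'=0$ on $X$. For $p=1$ we also have $f\ge0$ on $[0,B]$ and $f=0$ on $Y=\operatorname{supp}\mu$. By analyticity $X$ is finite, and so is $Y$ when $p=1$. It follows that $g\,d\sigma=-g\,ds$, and that on $[0,B]$

$$f\,d\tau=f\,ds\quad(p=1),\qquad f\,d\tau=\frac{f^2}{1+f}\,ds\quad(p=2).\tag{A.6}$$

**LEMMA A.2.** *Let $B\ge1$. The measures $\xi$ and $\mu$ give mass at most $C$ to every unit interval, and $1+f\ge\delta$ on $[0,B]$. Moreover, $f(t)\to0$ and $g(t)\to0$ as $d(t)\to\infty$.*

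PROOF. The bound for $\mu$ follows from $g\ge0$. Hence there is a constant $R$ such that $\int_{|y-x|\le R}K(y-x)\,d\mu(y)\ge1/2$ for every $x\in X$. For either value of $p$, some point $y$ with $|y-x|\le R$ therefore satisfies $K*\xi(y)\le2$. This gives the bound for $\xi$.

For $p=2$, the bound for $\mu$ shows that each unit subinterval of $[0,B]$ contains a point where $K*\xi\ge\delta$. So $\xi$ has mass at least $\delta$ within a bounded distance of that point, and $1+f\ge\delta$ follows. For $p=1$ we already know that $f\ge0$ on $[0,B]$.

Let $|\xi|$ and $|\mu|$ denote the total masses. We have $\int_0^Bg=B-|\mu|+O(1)$ and $\int_0^Bf\le|\xi|-B$. For $p=1$ we use $|\xi|=|\mu|$. For $p=2$ we use $|\xi|=B$ and $f^2/(1+f)=f-1+1/(1+f)$. In both cases we obtain $\int_0^B(|f|^p+g)\le C$.

Now let $d=d(t)\to\infty$. By this integral bound there are points $s_-<t<s_+$, at distances between $d/3$ and $2d/3$ from $t$, such that $\|f\|_{s_\pm}\to0$. By (A.4), the translates of $\sigma$ centered at $s_\pm$ tend vaguely to zero. Let $\chi$ be the trapezoidal function that equals 1 on $[s_-,s_+]$ and vanishes outside $[s_--1,s_++1]$. Then

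$$\int\chi f\,d\tau+\int\chi g\,ds=\iint(\chi(y)-\chi(x))K(y-x)\,d\sigma(x)\,d\tau(y).$$

Write $\chi$ as a difference of two ramps. For each ramp the integrand on the right is continuous and bounded by $Ce^{-\delta|x-s_\pm|-\delta|y-s_\pm|}$. The right-hand side therefore tends to zero. By (A.6), $\int\chi(|f|^p+g)\to0$. Since $f'$ and $g'$ are bounded, the assertion follows. $\square$

### A.3. The local frequency

Consider the equation

$$\big\||f|^p\big\|_t+\|g\|_{t-c(\omega)}=|\hat K(\omega)|^p.\tag{A.7}$$

The logarithm of the ratio of its left side to its right side is $\gamma$-Lipschitz in $t$. By (A.1) it increases in $\omega$ with slope at least $a/2$ beyond some fixed $\omega_1$. By Lemma A.2 it tends to $-\infty$ for fixed $\omega$ as $d(t)\to\infty$. For large $d(t)$, equation (A.7) thus has a unique solution $\omega(t)>\omega_1$. This solution is uniformly Lipschitz in $t$ and tends to infinity with $d(t)$. Put

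$$\epsilon(t)=|\hat K(\omega(t))|^p.$$

Since $f\le-1/2$ beyond a bounded distance from $[0,B]$, we have $e^{-\gamma d(t)}\le C\epsilon(t)$.

**PROPOSITION A.3.** *Every sequence of pairs $(B,t)$ with $d(t)\to\infty$ has a subsequence along which, for each real $x$,*

$$\frac{\epsilon(t+x)}{\epsilon(t)}\to\mathcal E(x)=A_1e^{\lambda x}+A_2e^{-\lambda x}+A_3e^{\gamma x}+A_4e^{-\gamma x},$$

*where $A_j\ge0$ and $\sum A_j=1$. Along it, $|f(t+\cdot)|^p/\epsilon(t)$ converges vaguely to an analytic function, which is not identically zero if $A_1+A_2>0$.*

PROOF. Write $\omega=\omega(t)$, $\zeta=\zeta(\omega)$, $t'=t-c(\omega)$, $\alpha=|\hat K(\omega)|$ and $\epsilon=\alpha^p$. Then

$$\|\sigma\|_{t'}\le C,\qquad\|f\|_t\le C\alpha,\qquad\|\tau\|_t\le C\alpha^{p-1},\qquad\|g\|_{t'}\le\alpha^p.$$

For $p=2$ we have used the Cauchy–Schwarz inequality, the bound $|\tau|\le C|f|$ on $[0,B]$, and $e^{-\gamma d(t)}\le C\epsilon$.

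(A) *Concentration in frequency.* Put

$$U(\nu)=Vf(t,\nu)\,V\tau(t,-\nu),\qquad U^*(\nu)=V\sigma(t-\zeta,\nu)\,Vg(t-\zeta,-\nu).$$

For $|\nu|\le\omega$, estimate $V\tau$ and $V\sigma$ by (A.4). For $|\nu|\ge\omega$, estimate $Vf$ and $Vg$ by (A.5), using conjugation for negative $\nu$. Bound the remaining factor in each product by its norm. This gives

$$|U(\nu)|+|U^*(\nu)|\le C\epsilon\, e^{-|S(\nu)-S(\omega)|+\gamma|c(\nu)-c(\omega)|}\le C\epsilon\, e^{-a||\nu|-\omega|/2}.\tag{A.8}$$

If $\nu-\omega$ is bounded, then $\zeta(\nu)-\zeta\to0$. By (A.5), both $U(\nu)$ and $U^*(\nu)$ then equal $\hat K(\nu)V\sigma(t-\zeta,\nu)V\tau(t,-\nu)+o(\epsilon)$. Consequently,

$$\int_0^\infty(U-U^*)\,d\nu=o(\epsilon).\tag{A.9}$$

(B) *Use of optimality.* By Parseval's formula,

$$\frac1{2\pi}\int U=\int w_t^2f\,d\tau,\qquad\frac1{2\pi}\int i\nu U=\int w_t(w_tf)'\,d\tau.$$

The complement of $(0,B)$ contributes $O(e^{-d(t)^2})=o(\epsilon)$ to these integrals. By (A.6) and Lemma A.2, the first integral is $\int w_t^2|f|^p\,ds+o(\epsilon)$.

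On $(0,B)$ we have $f'\,d\tau=f'\,ds$ for $p=1$, because $f'$ vanishes at interior points of $Y$. For $p=2$ we have $f'\,d\tau=(f-\log(1+f))'\,ds$. Integration by parts shows in both cases that the second integral is $O(\epsilon)$.

In the same way, $g=g'=0$ on $X$ gives

$$\frac1{2\pi}\int U^*=-\int w_{t-\zeta}^2\,g\,ds,\qquad\int\nu U^*=O(\epsilon).$$

By (A.8), $\int\nu U=\omega\big(\int_0^\infty U-\int_{-\infty}^0U\big)+O(\epsilon)$. Hence $\int U=2\int_0^\infty U+o(\epsilon)$, and the same holds for $U^*$. Now (A.9) yields

$$\int w_t^2|f|^p\,ds+\int w_{t-\zeta}^2\,g\,ds=o(\epsilon).\tag{A.10}$$

The norm bounds used above change only by constants if $t$ is replaced by $t+x$, with $x$ fixed and $\omega$ unchanged. So (A.10) also holds after this replacement.

(C) *Passage to the limit.* Along a subsequence, $|f(t+\cdot)|^p/\epsilon$ and $g(t'+\cdot)/\epsilon$ converge vaguely to positive measures $F$ and $G$, with $\|F+G\|_0\le1$. Define the entire functions $W_F(z)=\int w_z^2\,dF$ and $W_G(z)=\int w_z^2\,dG$. Since $t-\zeta=t'+iS'(\omega)$, relation (A.10) becomes

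$$W_F(x)=-W_G(x+ia)\qquad(x\in\mathbb R).$$

The left-hand side is real, so $W_G(x+ia)=W_G(x-ia)$. Thus $W_G$ has period $2ia$. It is $O(e^{\gamma|\operatorname{Re}z|})$ with $\gamma<2\lambda$, and is therefore a linear combination of $1$ and $e^{\pm\lambda z}$. Gaussian convolution is injective on measures of exponential growth. Hence $G$ and $F$ have densities

$$a_+e^{\lambda s}+a_-e^{-\lambda s}+a_0\qquad\text{and}\qquad a_+e^{\lambda s}+a_-e^{-\lambda s}-a_0,$$

respectively, where $a_\pm\ge0$.

Finally, $c(\omega(t+x))-c(\omega)\to0$. By (A.7),

$$\frac{\epsilon(t+x)}{\epsilon}=\frac{1+o(1)}\epsilon\int e^{-\gamma|s-x|}\big(|f(t+s)|^p+g(t'+s)\big)\,ds.$$

For $x=0$ the normalized integrands are probability densities. Pass to a subsequence along which they converge weakly on $[-\infty,\infty]$. The measure $F+G$ produces the first two terms of $\mathcal E$, and the masses at $\pm\infty$ produce the other two. $\square$

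### A.4. The lower bound

Let $0<\lambda'<\lambda$, and choose $L$ with $\cosh\lambda L>e^{\lambda'L}$. Every limit in Proposition A.3 satisfies $\mathcal E(L)+\mathcal E(-L)\ge2\cosh\lambda L$. So there is a constant $d_1$ such that

$$\max\{\epsilon(t-L),\epsilon(t+L)\}\ge e^{\lambda'L}\epsilon(t)\qquad\text{whenever }d(t)\ge d_1.$$

Iterate this inequality until a point with $d<d_1$ is reached. This must happen because $\epsilon\le1$, and it takes at least $(d(t)-d_1)/L$ steps. Thus $\epsilon(t)\le Ce^{-\lambda'd(t)}$. Since $\lambda'<\lambda$ was arbitrary,

$$\omega(t)\ge(\kappa-o(1))\,d(t)\qquad(d(t)\to\infty).\tag{A.11}$$

**LEMMA A.4.** *Fix $r>\pi$. If $d(t)$ is large, the interval $|s-t|<r/\omega(t)$ meets $X$. For $p=1$ it also meets $Y$.*

PROOF. Choose $r'\in(\pi,r)$, and put $\omega=\omega(t)$ and $\omega'=r'\omega/r$. By (A.4) and (A.7),

$$|V\sigma(t,\nu)|\le\omega^Ce^{S(\omega')-S(\omega)}=o(1/\omega)\qquad(|\nu|\le\omega').$$

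We use the classical band-limited test function

$$H(x)=(r'^2-x^2)\frac{\cos^2(x/2)}{(\pi^2-x^2)^2}.$$

It is integrable, its Fourier transform is supported in $[-1,1]$, and $H(x)\le0$ for $|x|\ge r'$. Moreover, $\int H>0$, because $\int\cos^2(x/2)(\pi^2-x^2)^{-1}dx=0$. Fourier inversion gives

$$\int H(\omega'(s-t))\,w_t(s)\,d\xi(s)=\frac1{\omega'}\Big(\int H+o(1)\Big)>0.$$

So $\xi$ has mass in the stated interval. The proof for $\mu$ is the same. $\square$

By (A.11) and Lemma A.4, the gaps of $X$ near $t$ have length at most $(2\pi+o(1))/(\kappa d(t))$. Therefore

$$\#(X\cap[uB,vB])\ge(1-o(1))\frac{B^2}{2pa^2}\int_u^v\min(s,1-s)\,ds.\tag{A.12}$$

### A.5. Comparison measures

In this section $b\to\infty$ is a parameter, and we replace $K$ by $K(\cdot+c(b))$. This translates $f$, $\mu$ and the parameter interval by $O(\log b)$, and it leaves $\xi$ and $g$ unchanged. Formula (A.3) remains valid, and $\zeta(\nu)$ is now bounded when $\nu$ is of order $b$.

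Call $\phi=\phi_b$ *admissible* if it is real on $\mathbb R$ and analytic in a strip $|\operatorname{Im}z|\le\delta b$, where $\phi'/b$ takes its values in a fixed compact subset of the sector $|\arg\nu|<\pi/4$. In a narrower strip of the same kind, $\phi''=O(1)$ and $\phi'''=O(1/b)$. Put $\alpha(t)=|\hat K(\phi'(t))|$. Then $\log\alpha$ is uniformly Lipschitz, and $e^{-Cb}\le\alpha\le e^{-\delta b}$.

For a positive weight $k=k_b$, write $A\in\mathcal O(k)$ if the following holds for every fixed $\ell$ and all large $b$. The function $A$ is analytic for $|\operatorname{Im}z|\le\ell$, and $|A(z)|\le C_\ell\,k(\operatorname{Re}z)$ there.

We need Fourier multipliers of exponential growth. Put $D=-i\,d/ds$. Let $\Delta$ be analytic for $|\operatorname{Im}u|\le\varrho$, with $|\Delta(u)|\le e^{\ell|\operatorname{Re}u|}$. Split $\Delta$ into two parts by the factors $(1\pm\operatorname{erf}u)/2$. Fourier inversion then gives

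$$\Delta(u)=\sum_\pm\int k_\pm(x)e^{iu(x\pm i(\ell+1))}\,dx,\qquad|k_\pm(x)|\le Ce^{-\varrho|x|}.$$

For $q$ bounded and analytic in a sufficiently wide strip, define

$$\Delta(D)q(s)=\sum_\pm\int k_\pm(x)\,q(s+x\pm i(\ell+1))\,dx.\tag{A.13}$$

Identities between multipliers carry over to these operators. To see this, apply Fourier inversion to $q(s)e^{-\varepsilon s^2}$ and let $\varepsilon\to0$. In particular, $E(D)$ inverts convolution with $K$ and preserves real functions. It also preserves $\mathcal O(k)$ when the weight $k$ does not depend on $t$. The translation of $K$ does not affect these properties.

**LEMMA A.5.** *Let $\phi$ be admissible.*

(a) *If $n\ne0$ is a fixed integer and $A\in\mathcal O(\alpha^j)$ with $j\in\{0,1\}$, then*

$$e^{-in\phi}\,K*(Ae^{in\phi})\in\mathcal O(\alpha^j|\hat K(n\phi')|).$$

(b) *There are an admissible $\psi$ and a function $m\in\mathcal O(\alpha)$, with $m\ge\delta\alpha$ on $\mathbb R$, such that $K*e^{i\phi}=me^{i\psi}(1+O(b^{-5}))$ on $\mathbb R$. Uniformly in a strip $|\operatorname{Im}z|\le\delta b$,*

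$$\psi=\phi-\Theta(\phi')+\tfrac12\big(c(\phi')^2-a^2\big)\phi''+o(1).\tag{A.14}$$

PROOF. By conjugation we may assume $n>0$. Let $|\operatorname{Im}z|\le\ell$, and put $t=\operatorname{Re}z$, $\nu=n\phi'(t)$ and

$$q(s)=A(z+s)\exp\{in\phi(z+s)-in\phi(z)-i\nu s\}.$$

The expression in (a) equals $\hat K(\nu+D)q(0)$ at $z$. In every fixed strip $q$ is bounded, and $|q(s)|\le C\alpha(t)^je^{C_1|s|}$ with constants independent of $b$.

Since $C_0$ does not depend on $\varrho$, we may first fix the strip needed to apply (A.13) to the remainder in (A.3), and then choose $\varrho>C_1$. The contribution of $K_1$ is $O(e^{-Mb})$ for every $M$, as we see by moving the path in $K_1*(Ae^{in\phi})$ far enough upward. Hence

$$\hat K(\nu+D)q(0)=\hat K(\nu)\big\{[Q_\nu(D)q](-\zeta(\nu))+O(b^{-5}\alpha(t)^j)\big\}.$$

This proves (a).

For (b), take $A=1$, $n=1$ and $z=t$, and let $R(t)=[Q_\nu(D)q](-\zeta(\nu))$ with $\nu=\phi'(t)$. This finite expression extends analytically to a strip $|\operatorname{Im}t|\le\delta b$. There

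$$R=\exp\{\tfrac i2\phi''\zeta(\phi')^2+O(1/b)\}.$$

Write $\hat K(\phi')e^{i\phi}R=me^{i\psi}$, where $\log m$ and $\psi$ are analytic and real on $\mathbb R$. Then $\log m=-S(\phi')+O(1)$, and (A.14) follows from (A.1). Cauchy's estimate gives $\psi'=\phi'+O(1)$, so $\psi$ is admissible. $\square$

Let $\rho\in\mathcal O(e^{-\delta b})$ be real on $\mathbb R$. For $0\le\theta<2\pi$ define the positive measure

$$\xi_\theta=\sum_{x:\ \phi(x)+\theta\in2\pi\mathbb Z}\frac{2\pi(1+\rho(x))}{\phi'(x)}\,\delta_x.$$

Poisson's summation formula gives

$$\tilde f:=K*\xi_\theta-1=K*\rho+\sum_{n\ne0}e^{in\theta}K*\big((1+\rho)e^{in\phi}\big).\tag{A.15}$$

On $\mathbb R$ the $n$th term is at most $Ce^{-\delta|n|b}$, as we see by moving the path by $\pm ia/2$. So the terms beyond some fixed index are $O(e^{-\delta b}\min\alpha)$. Lemma A.5 applies to the others, and we obtain

$$\tilde f=K*\rho+2m\{\cos(\psi+\theta)+O(b^{-5})\}\qquad\text{on }\mathbb R.\tag{A.16}$$

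For a finite set $X=\{x_1<\dots<x_N\}$ and $0<h\le2\pi$, let $L_h(X,\phi)$ be the Lebesgue measure of $\phi(X)+[0,h]$. Thus

$$L_h(X,\phi)=h+\sum_k\min\{\phi(x_{k+1})-\phi(x_k),h\}.$$

Given a $2\pi$-periodic family of intervals of length $h$, count those that meet $\phi(X)+\theta$. The integral of this number over $\theta\in[0,2\pi)$ is $L_h(X,\phi)$.

**LEMMA A.6.** *Let $\phi$ be admissible, and put $\eta=b^{-9/4}$ and $h=2\pi-4\eta$. There is an admissible $\tilde\phi$ such that*

$$\tilde\phi=\phi-pa^2\phi''+o(1)\tag{A.17}$$

*uniformly in a strip $|\operatorname{Im}z|\le\delta b$, and*

$$L_h(X,\tilde\phi)\le L_{2\pi}(X,\phi)+2\pi+\mathcal R.\tag{A.18}$$

*Here $\mathcal R=L_{2\pi}(Y,\psi)-L_h(Y,\psi)$ for $p=1$, and $\mathcal R=0$ for $p=2$.*

PROOF. For almost every $\theta$, the number of sign changes of $\xi-\xi_\theta$ is twice the number of gaps of $\xi_\theta$ that meet $X$. Its integral over $\theta$ is $2L_{2\pi}(X,\phi)$. The function $f-\tilde f=K*(\xi-\xi_\theta)$ has no more sign changes than $\xi-\xi_\theta$.

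(A) *The case $p=1$.* Choose $\rho=E(D)(2m\cos\eta)$. Note that $b^{-5}=o(\eta^2)$. By (A.16), $\tilde f<0$ where $\psi+\theta\in\pi+2\pi\mathbb Z$, and $\tilde f>0$ on the intervals of phase length $h$ centered between these points.

Suppose that $k$ of these intervals meet $Y$. Then $f-\tilde f$ is negative somewhere in each of them. It is positive somewhere between any two of them, since $f\ge0$ on the parameter interval. So it has at least $2k-2$ sign changes. Integration over $\theta$ gives

$$L_h(Y,\psi)\le L_{2\pi}(X,\phi)+2\pi.$$

Now apply Lemma A.5(b) to $\check K$ and $\psi$, and call the results $\tilde m$ and $\tilde\phi$. Construct $\mu_\theta$ from $\psi$ as $\xi_\theta$ was constructed from $\phi$, this time with $\check K*\rho=-2\tilde m\cos\eta$. Then

$$\tilde g:=1-\check K*\mu_\theta=2\tilde m\{\cos\eta-\cos(\tilde\phi+\theta)+O(b^{-5})\}.$$

Count the sign changes of $g-\tilde g=\check K*(\mu_\theta-\mu)$ in the same way. Since $g\ge0$ on the whole line, $k$ intervals that meet $X$ now force $2k$ sign changes. Thus $L_h(X,\tilde\phi)\le L_{2\pi}(Y,\psi)$, and (A.18) follows.

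Passing from $K$ to $\check K$ reverses the signs of $\Theta$ and $c$. By (A.14) and Cauchy's estimate, $\psi'=\phi'-c\phi''+o(1)$ and $\psi''=\phi''+o(1)$, where $c=c(\phi')$. Therefore

$$\tilde\phi-\phi=\Theta(\psi')-\Theta(\phi')+(c^2-a^2)\phi''+o(1)=-a^2\phi''+o(1).$$

(B) *The case $p=2$.* The kernel $\check K*K$ satisfies (2.1), with width $2a$ and $\Theta=0$. Let $\tilde m$ and $\tilde\phi$ be given by Lemma A.5(b) for this kernel and for $\phi$. Then (A.17) holds, and $\tilde m$ is of order $\alpha^2$.

Take $\rho=E(D)r$, where $r\in\mathcal O(e^{-\delta b})$ is real on $\mathbb R$ and will be chosen below. Put

$$\tilde g:=1-\check K*\frac1{1+\tilde f}=\check K*\tilde f-\check K*\frac{\tilde f^2}{1+\tilde f}.$$

Truncate (A.15), and the power series of $\tilde f^2/(1+\tilde f)$, at a large fixed order. On $\mathbb R$ this gives

$$\frac{\tilde f^2}{1+\tilde f}=\sum_nP_n(r)e^{in(\phi+\theta)}+O(e^{-\delta b}\min\alpha^2).$$

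The sum is finite. Each $P_n(r)$ is a polynomial, without constant or linear terms, in $r$ and the functions $e^{-ik\phi}K*((1+\rho)e^{ik\phi})$, $k\neq 0$. By Lemma A.5(a) these functions belong to $\mathcal O(\alpha)$.

For $n\ne0$ every monomial contains one of these functions, so $P_n(r)\in\mathcal O(e^{-\delta b}\alpha)$. By Lemma A.5(a) again, $\check K*(P_n(r)e^{in\phi})=O(e^{-\delta b}\alpha^2)$. Applying (A.16) to the kernel $\check K*K$, we obtain

$$\tilde g=\check K*(r-P_0(r))+2\tilde m\{\cos(\tilde\phi+\theta)+O(b^{-5})\}.$$

Choose $r_*$ with $\check K*r_*=2\tilde m\cos\eta$, and define $r_{(0)}=0$ and $r_{(j+1)}=r_*+P_0(r_{(j)})$. These functions are real on $\mathbb R$ and belong to $\mathcal O(e^{-\delta b})$. Since $P_0$ has no linear terms, Lemma A.5(a) and induction give $r_{(j+1)}-r_{(j)}\in\mathcal O(e^{-j\delta b})$. With $r=r_{(j)}$ for a large fixed $j$, we conclude that

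$$\tilde g=2\tilde m\{\cos\eta+\cos(\tilde\phi+\theta)+O(b^{-5})\}.$$

Now $g-\tilde g=\check K*\big((1+\tilde f)^{-1}-\mu\big)$. The function in parentheses has the sign of $f-\tilde f$ on the parameter interval and is positive outside it. So $g-\tilde g$ has at most two more sign changes than $\xi-\xi_\theta$. As in part (A), $k$ intervals that meet $X$ force $2k$ sign changes of $g-\tilde g$. Integration over $\theta$ gives (A.18). $\square$

### A.6. The exact local frequency

**PROPOSITION A.7.** *We have $\omega(t)/d(t)\to\kappa$ as $d(t)\to\infty$. Equivalently, $\log(1/\epsilon(t))\sim\lambda d(t)$.*

PROOF. Suppose not. By (A.11), there are then a constant $\kappa_1>\kappa$ and a sequence with $b=d(t)\to\infty$ along which $\omega(t)\ge(\kappa_1+\delta)b$. We assume $t=b$; if $t=B-b$, the function $\Omega$ below is reflected. Choose $\kappa_2\in(0,\kappa)$ with $\kappa_1+\kappa_2>2\kappa$, and put $T=B/b\ge2$.

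Let $\chi_1$ and $\chi_2$ be smooth functions with values in $[0,1]$. They equal 1 on $[0,1]$ and $[0,1/2]$, respectively, and vanish outside small neighborhoods of these intervals. Define

$$\Omega_0(x)=\Omega_*+\kappa_1x\,\chi_1(x)+\kappa_2(T-x)\,\chi_2(T-x).$$

Choose the constant $\Omega_*>0$ small, and then choose the neighborhoods small. Then $\Omega_0\ge\Omega_*/2$. By (A.11) and the Lipschitz continuity of $\omega$, we also have

$$b\,\Omega_0(s/b)\le(1-\delta)\,\omega(s)\qquad\text{for }s\in J=[b,B-b/2].$$

Given a small $\varepsilon>0$, let $\Omega$ be the convolution of $\Omega_0$ with a Gaussian density so narrow that the two functions, and their first two derivatives, differ by at most $\varepsilon$. The Gaussian can be chosen independently of $T$. Define $\phi$ by $\phi'(s)=b\,\Omega(s/b)$. This function is admissible, and we apply Lemma A.6 to it.

The derivatives of $\psi$ and $\tilde\phi$ are $\phi'+O(1)$. By Lemma A.4, the increments of $\phi$, $\psi$ and $\tilde\phi$ are at most $2\pi-\delta$ over every gap of $X$ that meets $J$. For $p=1$ the same holds for $Y$, since its translation by $O(\log b)$ changes $\omega$ only by $o(b)$.

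All other gaps lie in two intervals of length $O(b)$, over which each phase increases by $O(b^2)$. So only $O(b^2)$ gaps have an increment larger than $h$. Replacing $L_h$ by $L_{2\pi}$ in Lemma A.6 therefore costs $O(\eta b^2)=o(1)$, and

$$L_{2\pi}(X,\tilde\phi)-L_{2\pi}(X,\phi)\le2\pi+o(1).\tag{A.19}$$

We now evaluate the left-hand side. By (A.17) and Cauchy's estimate,

$$(\tilde\phi-\phi)(s)=-pa^2\Omega'(s/b)+o(1),\qquad(\tilde\phi-\phi)'(s)=-pa^2b^{-1}\Omega''(s/b)+o(1/b).$$

Since $\Omega_0$ is linear on $[0,1]$ and on $[T-1/2,T]$, the total variation of $\tilde\phi-\phi$ on $[0,B]\setminus J$ is $O(\varepsilon)+o(1)$. This bounds the contribution of the gaps outside $J$. The contributions of the gaps that meet $J$ telescope, and their sum is

$$pa^2\{\Omega'(1)-\Omega'(T-1/2)\}+o(1)=pa^2(\kappa_1+\kappa_2)+O(\varepsilon)+o(1).$$

But $pa^2(\kappa_1+\kappa_2)>2pa^2\kappa=2\pi$. For small $\varepsilon$ this contradicts (A.19). $\square$

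### A.7. Proof of Theorems 3.1 and 4.1

(A) *A lower bound for the residual.* We first show that $A_3=A_4=0$ in Proposition A.3. We use a three-interval argument of the kind introduced by Simon [11].

Fix $\gamma'\in(\lambda,\gamma)$. For large $d(t)$,

$$\epsilon(t)\ge e^{\gamma'}\epsilon(t-1)\quad\Longrightarrow\quad\epsilon(t+1)\ge e^{\gamma'}\epsilon(t).$$

Otherwise, for some limit $\mathcal E$, the strictly convex function $e^{-\gamma'x}\mathcal E(x)$ would be at least as large at $0$ as at both $1$ and $-1$.

If $A_3>0$, the premise of this implication holds at $t+x$ for some fixed $x$, along the subsequence. Iteration up to a bounded distance from $B$ gives $\epsilon(t)\le Ce^{-\gamma'(B-t)}\le Ce^{-\gamma'd(t)}$. This contradicts Proposition A.7. The case $A_4>0$ is symmetric.

Thus every limit of $|f(t+\cdot)|^p/\epsilon(t)$ is a nonzero analytic function. For each fixed $h>0$ it follows that $\int_t^{t+h}|f|^p\ge\delta_h\,\epsilon(t)$ when $d(t)$ is large. So, apart from a bounded number at each end, the intervals $[jh,(j+1)h]\subset[0,B]$ contain points $t_j$ with

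$$\log\frac1{|f(t_j)|}\le\Big(\frac\lambda p+o(1)\Big)d(t_j)\qquad(d(t_j)\to\infty).\tag{A.20}$$

(B) *Counting zeros.* Let $y_1,\dots,y_Z$ be the zeros of $f$ in $[0,B]$, repeated according to multiplicity. Fix $a'<a$. In the strip $|\operatorname{Im}z|\le a'$ we have $|f|\le C$, and $\tanh(\pi(z-y_k)/(4a'))$ has modulus 1 on its boundary. The maximum principle gives, for real $t$,

$$\sum_k\mathcal G(t-y_k)\le C+\log\frac1{|f(t)|},\qquad\mathcal G(s)=-\log\tanh\frac{\pi|s|}{4a'}.\tag{A.21}$$

The function $\mathcal G$ decreases in $|s|$, and $\int\mathcal G=\pi a'$.

Take $t$ outside $[0,B]$, at a bounded distance, where $|f|\ge1/2$. Then (A.21) shows that only boundedly many zeros lie within any fixed distance of the endpoints. For fixed $R>2h$, all other zeros satisfy $h\sum_j\mathcal G(t_j-y_k)\ge2\int_{2h}^R\mathcal G$. Sum (A.21) over the points $t_j$ and use (A.20). This yields

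$$(Z-O(1))\cdot2\int_{2h}^R\mathcal G\le\Big(\frac\lambda p+o(1)\Big)\frac{B^2}4.$$

Let $B\to\infty$, and then let $h\to0$, $R\to\infty$ and $a'\to a$. We obtain $Z\le(1+o(1))B^2/(4pa^2)$.

(C) *Conclusion.* Let $N=\#X$. For small $\varepsilon>0$, the function $g-\varepsilon=\check K*(\tau-\varepsilon\,ds)$ has at least $2N$ sign changes. The measure $\tau-\varepsilon\,ds$ has at most $Z+2$ sign changes, for the following reasons.

- For $p=1$ it has $2\,\#Y$ sign changes, and the interior points of $Y$ are multiple zeros of $f$.
- For $p=2$ it is positive outside $[0,B]$ and has the sign of $f-\varepsilon/(1-\varepsilon)$ inside. By Hurwitz's theorem, this function has at most $Z$ zeros in $[0,B]$ when $\varepsilon$ is small.

Therefore

$$N\le\frac Z2+1\le(1+o(1))\frac{B^2}{8pa^2}.$$

This matches (A.12) for $[u,v]=[0,1]$. Applying (A.12) to $[0,u]$, $[u,v]$ and $[v,1]$, we see that it holds with asymptotic equality on every subinterval. Both theorems are proved. $\square$
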